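# External branches of Λ-coalescents: universal finite-sample bounds and a phase transition for the longest branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Λ-coalescent and every sample size, we determine the probability that an external branch is longer than $t$, up to a factor between $e^{-2t}$ and $e^{t}$. We also give explicit total variation bounds, including a quantitative form of Yuan's exponential limit theorem. We then find the joint asymptotic law of the longest external branches, without any regular variation assumption, for dust-free coalescents that come down from infinity or satisfy a logarithmic moment condition at 1. Within Yuan's class there are three regimes: Poisson, Cox and Gaussian.

## 1. Introduction

### Setting

Let Λ be a probability measure on $[0,1]$; any other positive total mass only rescales time. In the Λ-coalescent, any $k$ given blocks out of $b$ merge at rate $\lambda_{b,k}=\int p^{k-2}(1-p)^{b-k}\Lambda(dp)$.

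Start from $n$ singletons. Let $N_t$ be the number of blocks at time $t$, and let $T^n_l$ be the time at which $\{l\}$ first merges. Write $T^n=T^n_1$ and $u_n(t)=\mathbb P(T^n>t)$. The ordered lengths are $T^n_{(1)}\ge T^n_{(2)}\ge\cdots$.

The chain $N$ jumps from $b$ to $b-j$ at rate $q_{b,j}=\binom b{j+1}\lambda_{b,j+1}$. Its total jump rate is $g_b=\sum_jq_{b,j}$. Its rate of decrease $\mu(b)=\sum_jjq_{b,j}$ extends to real $x\ge1$ by
$$\mu(x)=\int\big(xp-1+(1-p)^x\big)\frac{\Lambda(dp)}{p^2},$$
with integrand $x(x-1)/2$ at $p=0$. Put
$$\kappa(x)=\frac{\mu(x)}x,\qquad h(b)=\kappa(b)+\frac{g_b}b,\qquad m_n=\int_{[1/n,1]}\frac{\Lambda(dp)}p,\qquad \varepsilon_n=\frac{g_n}{nm_n}.$$
The coalescent is *dust-free* if $\kappa(x)\to\infty$.

Let $v(x,t)$ solve $\partial_tv=-\mu(v)$ with $v(x,0)=x$, and set
$$w_n(t)=\frac{\mu(v(n,t))}{\mu(n)}.$$
This is the tail function of a random variable $W_n$ with mean $(n-1)/\mu(n)$. Throughout, $\mathbf e$ is a standard exponential variable, and $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit Poisson process on $(0,\infty)$.

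### Previous results

Yuan [Y, Theorem 1.1] proved that $\varepsilon_n\to0$ implies $m_nT^n\Rightarrow\mathbf e$. To my knowledge, the strongest later results are those of Diehl and Kersting [DK1], for dust-free coalescents:

1. $u_n(t)=w_n(t)+o(1)$ uniformly in $t$ (their Theorem 4.1). The error is additive and comes without a rate.
2. Some rescaling $\gamma_nT^n$ converges to a law other than $\delta_0$ if and only if $\mu$ is regularly varying (Theorem 1.3). The index $\alpha$ then lies in $[1,2]$, and Yuan's class has $\alpha=1$.
3. If $\mu$ is regularly varying with $\alpha>1$, the longest external branches converge to a Poisson process (Theorem 1.5). For the Bolthausen–Sznitman coalescent they converge to a Cox process (Theorem 1.6).

For $\alpha=1$, they explain that large mergers confine their analysis of the longest branches to that one example.

### New results

**Theorem 1.** For every probability measure Λ, every $n\ge2$ and every $t\ge0$:

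(a) $e^{-2t}\,w_n(t)\le\mathbb P(T^n>t)\le e^{t}\,w_n(t)$.

(b) $\mathbb ET^n\le(n-1)/\mu(n)$ and $d_{TV}(T^n,W_n)\le6/\kappa(n)$.

(c) $d_{TV}(h(n)T^n,\mathbf e)\le g_n/\mu(n)$. If $m_n>0$, then also $d_{TV}(m_nT^n,\mathbf e)\le8\varepsilon_n$.

Part (c) shows that the quantity in Yuan's hypothesis itself bounds the error, in total variation. Parts (a) and (b) replace result 1 by a relative error bound and a total variation rate, with no assumption on Λ.

For the longest branches, let the coalescent be dust-free and assume one of the following.

- **(A)** $\int_2^\infty dx/\mu(x)<\infty$. This is the criterion for coming down from infinity.
- **(B)** $\Lambda(\{0\})=0$ and $\sigma^2:=\int\log^2(1-p)\,p^{-2}\Lambda(dp)<\infty$.

An atom at 0 implies (A). So the only dust-free measures left out are those that fail (A) and have $\int\log^2(1-p)\Lambda(dp)=\infty$.

For $z>0$ define $r_n(z)$ by $\mu(r_n(z))=z\kappa(n)$, and put
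$$s_n=r_n(1),\qquad a_n=\kappa(s_n),\qquad t_n=\int_{s_n}^n\frac{dx}{\mu(x)},\qquad Q_n(z)=a_n\int_{r_n(z)}^{s_n}\frac{dx}{\mu(x)}.$$
Let $\tau(y)=\inf\{t:N_t\le y\}$. Under (B), also put
$$\beta=\int\big(-\log(1-p)-p\big)\frac{\Lambda(dp)}{p^2},\qquad \psi(\zeta)=\int\big((1-p)^{\mathrm i\zeta}-1-\mathrm i\zeta\log(1-p)\big)\frac{\Lambda(dp)}{p^2},$$
$$f=\kappa+\beta,\qquad\hat t_n=\int_{s_n}^n\frac{dx}{xf(x)},\qquad\sigma_n^2=\sigma^2\int_{s_n}^n\frac{dx}{xf(x)^3},\qquad d_n=\sigma_n+\frac1{a_n}.$$
Let $Z_n$ be the centred infinitely divisible variable, of variance $\sigma_n^2$, with
$$\log\mathbb Ee^{\mathrm i\xi Z_n}=\int_{s_n}^n\psi\Big(\frac{\xi}{f(x)}\Big)\frac{dx}{xf(x)}.$$

**Theorem 2.** Let the coalescent be dust-free and satisfy (A) or (B). Fix $k\ge1$.

(a) There are random variables $Y_{n,1}\le\dots\le Y_{n,k}$ such that
$$a_n\big(T^n_{(l)}-\tau(s_n)\big)=Q_n(Y_{n,l})+o_P(1),\qquad l\le k.$$
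The conditional law of $(Y_{n,l})_{l\le k}$ given the whole path of $N$ converges weakly, in probability, to the law of $(\Gamma_l)_{l\le k}$. In particular, these variables are asymptotically independent of $\tau(s_n)$.

(b) Under (A), $a_n(\tau(s_n)-t_n)\to0$ in probability, and
$$\big(n\,u_n(T^n_{(l)})\big)_{l\le k}\Rightarrow(\Gamma_l)_{l\le k},$$
exactly as for $n$ independent copies of $T^n$.

(c) Under (B), the Lévy distance between the laws of $(\tau(s_n)-\hat t_n)/d_n$ and $Z_n/d_n$ tends to 0.

**Corollary 3 (phase transition in Yuan's class).** Let the coalescent be dust-free and satisfy (B). Suppose $\varepsilon_n\to0$ and $g_n/n\to c\in[0,\infty]$. The following limits hold jointly in $l\le k$.

(i) If $c=\infty$, then $a_n(T^n_{(l)}-t_n)\Rightarrow-\log\Gamma_l$.

(ii) If $0<c<\infty$, then $a_n(T^n_{(l)}-t_n)\Rightarrow Z-\log\Gamma_l$. Here $Z$ is independent of $(\Gamma_l)$, and
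$$\log\mathbb Ee^{\mathrm i\vartheta Z}=\frac1c\int_0^1\mu(\mathrm i\vartheta z)\frac{dz}z,$$
with $\mu$ given by the same integral formula as above.

(iii) If $c=0$, then $a_n\sigma_n\to\infty$, and
$$\frac{T^n_{(1)}-\hat t_n}{\sigma_n}\Rightarrow\mathcal N,\qquad a_n\big(T^n_{(1)}-T^n_{(l)}\big)\Rightarrow\log\frac{\Gamma_l}{\Gamma_1},$$
where $\mathcal N$ is standard normal and independent of $(\Gamma_l)$.

**Examples.** For $\Lambda(dp)=C(1-\log p)^q\,dp$ with $q\ge-1$, one has $g_n/n\sim C(\log n)^q$. The three regimes are then $q>0$, $q=0$ and $-1\le q<0$. Every Beta$(1,b)$-coalescent falls under (ii), with $c=b$. For the Bolthausen–Sznitman coalescent, $Z$ is $\log\mathbf e$ plus a constant, in agreement with [DK1].

Some condition at 1 is necessary. For a mixture of Lebesgue measure and $\delta_1$, the $k$ longest branches all end at the first total merger with probability tending to 1. I do not claim that (B) is the weakest possible condition.

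Section 6 shows in addition that the conjecture in [Y, Remark 1.1] is false as stated.

**Sources of ideas.** Comparing $N$ with a differential equation goes back to [BBL]. The product formula in Section 5, and the scheme of a martingale plus a Riemann sum, come from [DK1, DK2]. There the scheme is restricted to times tending to 0; Lemma 6 below lets us drop this restriction. For the measures studied in [MV], the law of $Z$ is, up to a shift, the stationary law of the Ornstein–Uhlenbeck type process found there. The moment condition in (B) is the one used in [KW] for absorption times of coalescents with dust.

## 2. The rates

Let $P$ have law Λ and, given $P$, let $K_b-1$ be binomial with parameters $b-2$ and $P$. Then
$$q_{b,j}=\frac{b(b-1)}{j(j+1)}\,\mathbb P(K_b=j),\qquad\sum_jj(j+1)q_{b,j}=b(b-1).\tag{1}$$
Hence $g_b/(b(b-1))$ is nonincreasing. By consistency of the coalescent, $g_b$ is nondecreasing.

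A given block among $b$ merges at rate $\sum_jq_{b,j}(j+1)/b=h(b)$. Computing this rate directly gives
$$h(b)=\int\frac{1-(1-p)^{b-1}}p\Lambda(dp)=\mu(b)-\mu(b-1),\qquad\text{so}\qquad\kappa(b)-\kappa(b-1)=\frac{g_b}{b(b-1)}.\tag{2}$$

The function $\mu$ is smooth on $[1,\infty)$, with $\mu(1)=0$ and $\mu(2)=1$. With $\ell=-\log(1-p)$, and integrands extended by continuity to $p=0,1$,
$$\mu'(1)=\int e^{-\ell}(e^\ell-1-\ell)\frac{\Lambda(dp)}{p^2}>0,\qquad\mu''(x)=\int e^{-x\ell}\ell^2\frac{\Lambda(dp)}{p^2}.$$
Thus $\mu''$ is nonnegative, nonincreasing and convex. Since $\ell\le2\sinh(\ell/2)$, we have $\mu''\le1$. Therefore
$$0\le\mu'(b)-h(b)\le\tfrac12.\tag{3}$$

The function $\mu'(x)-(x-\frac12)\mu''(x)$ is nondecreasing and is nonnegative at $x=1$. So $\mu'(x)/(2x-1)$ is nonincreasing. Equivalently,
$$\mu(x)=\phi\big(x(x-1)\big),\qquad\text{with $\phi$ increasing and concave, }\phi(0)=0.\tag{4}$$
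In particular $\mu(x)/(x(x-1))$ is nonincreasing. By convexity, $\mu(x)/(x-1)$ is nondecreasing. It follows that
$$\frac1{x-1}\le\frac{\mu'(x)}{\mu(x)}\le\frac1x+\frac1{x-1},\qquad\frac xy\le\frac{\mu(x)}{\mu(y)}\le\Big(\frac xy\Big)^3\quad(2\le y\le x),\tag{5}$$
and that $\frac12\le\kappa(x)\le x/2$ for $x\ge2$. The function $\kappa$ is increasing. It is also concave, because $(1-e^{-x\ell})/x=\int_0^\ell e^{-xs}ds$ is convex in $x$.

## 3. Proof of Theorem 1

### The upper bound in (a), and the mean

Let $e_b(t)$ be the expected number of blocks at time $t$, starting from $b$ singletons. Adding leaf $b$ increases the block count by one exactly when that leaf is still a singleton. Hence $e_b-e_{b-1}=u_b$. Also $u_b(t)$ is nonincreasing in $b$. The forward and backward equations now give
$$\mathbb E\mu(N_t)=-e_n'(t)=\sum_jq_{n,j}\big(e_n(t)-e_{n-j}(t)\big)\ge\mu(n)u_n(t).\tag{6}$$
Integrating over $t$ yields $\mathbb ET^n\le(n-1)/\mu(n)$.

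Define $\Phi$ by $\Phi(x(x-1))=(2x-1)\mu(x)$. Its derivative at $x(x-1)$ is $\mu'(x)+2\mu(x)/(2x-1)$, which is positive and nondecreasing. So $\Phi$ is increasing and convex, with $\Phi(0)=0$.

Let $y(t)=\mathbb E[N_t(N_t-1)]$. By (1) and Jensen's inequality,
$$y'=y-2\,\mathbb E[N_t\mu(N_t)]\le y-\Phi(y).$$
Thus $z=e^{-t}y$ satisfies $z'\le-e^{-t}\Phi(e^tz)\le-\Phi(z)$. The function $V=v(n,t)(v(n,t)-1)$ solves $V'=-\Phi(V)$ with the same initial value. Hence $y\le e^tV$. By (4),
$$\mathbb E\mu(N_t)\le\phi(y)\le\phi(e^tV)\le e^t\mu(v(n,t)).$$
Together with (6), this proves the upper bound.

### A comparison principle

Kill $N$ at time $T^n$. The killed chain on $\{2,\dots,n\}$ has a semigroup $S_t$ with generator
$$\mathcal AF(b)=-h(b)F(b)+\sum_{j=1}^{b-2}\tilde q_{b,j}\big(F(b-j)-F(b)\big),\qquad\tilde q_{b,j}=q_{b,j}\Big(1-\frac{j+1}b\Big).$$
We have $u_n(t)=S_t1(n)$, and $T^n$ has density $p_n(t)=S_th(n)$. By (1),
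$$\sum_jj\tilde q_{b,j}=\mu(b)-(b-1),\qquad\sum_jj^2\tilde q_{b,j}\le(b-1)^2.\tag{7}$$

Let primes denote derivatives in $x$, and suppose $F(x,t)$ solves $\partial_tF=-(\mu F)'$. Then at $x=b$,
$$\mathcal AF-\partial_tF=(\mu'-h)F+(b-1)F'+\sum_j\tilde q_{b,j}\big(F(b-j)-F(b)+jF'(b)\big).\tag{8}$$
If the right side is always at least $-KF$, then $s\mapsto e^{Ks}S_s[F(\cdot,t-s)]$ is nondecreasing on $[0,t]$. In that case
$$S_t[F(\cdot,0)](n)\ge e^{-Kt}F(n,t).\tag{9}$$

### The lower bound in (a)

Put
$$w(x,t)=\partial_xv(x,t)=\exp\Big(-\int_0^t\mu'(v(x,s))\,ds\Big).$$
For $x>1$ this equals $\mu(v(x,t))/\mu(x)$. So $\partial_tv=-\mu w$, and hence $\partial_tw=-(\mu w)'$.

The function $w$ is nonincreasing in $x$, so $v$ is concave. Then $\mu'(v)$ is concave, so $w$ is log-convex and in particular convex. Since $\mu w=\mu(v)$ increases in $x$, (5) gives
$$c:=-\frac{(b-1)w'(b,t)}{w(b,t)}\in[0,2].$$
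For $F=w$, the first and last terms in (8) are nonnegative. So (9) holds with $K=2$, which is the lower bound.

### Part (b)

Let $A=\mu'(v)$ and $F=Aw=-\partial_tw$. Then $F$ solves the same equation as $w$, and $F(n,\cdot)$ is the density of $W_n$.

Fix $t$. The function $A$ is positive, nondecreasing and concave on $[1,\infty)$. Hence $a:=(b-1)A'(b)/A(b)\in[0,1]$. Moreover $A'=\mu''(v)\,w$ is a product of nonnegative, nonincreasing, convex functions. So $A''$ is nondecreasing, and
$$\frac{A(b-j)-A(b)+jA'(b)}{j^2}=\int_0^1(1-s)A''(b-sj)\,ds$$
is at least its value at $j=b-1$. With $z=j/(b-1)$, this and $A(1)>0$ give
$$A(b-j)/A(b)\ge1-az-(1-a)z^2\ge0.$$
By convexity, $w(b-j)/w(b)\ge1+cz$. Multiplying the two bounds,
$$\frac{F(b-j)-F(b)+jF'(b)}{F(b)}\ge-z^2\big[ac+(1-a)(1+cz)\big]\ge-3z^2.$$
Also $(b-1)F'(b)/F(b)=a-c\ge-2$. By (7) and (8), inequality (9) holds with $K=5$.

Since $F(\cdot,0)=\mu'$, (3) gives $p_n(t)\ge e^{-5t}F(n,t)-u_n(t)/2$. Therefore
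$$d_{TV}(T^n,W_n)=\int_0^\infty\big(F(n,t)-p_n(t)\big)^+dt\le5\,\mathbb EW_n+\tfrac12\mathbb ET^n\le\frac6{\kappa(n)}.$$

### Part (c)

The rate $h(b)$ is nondecreasing in $b$. Writing $h=h(n)$, we get $p_n\le hu_n$ and $u_n(t)\ge e^{-ht}$. Thus $(he^{-ht}-p_n)^+\le hu_n-p_n$. Integrating,
$$d_{TV}(hT^n,\mathbf e)\le h\,\mathbb ET^n-1\le\frac{h}{\kappa(n)}-1=\frac{g_n}{\mu(n)}.$$

Next, (2) gives
$$h-m_n=\int_{[0,1/n)}\frac{1-(1-p)^{n-1}}p\Lambda(dp)-\int_{[1/n,1]}\frac{(1-p)^{n-1}}p\Lambda(dp).$$
The first integral is at most $e(n-1)\lambda_{n,2}$, and the second is at most $(n-1)\lambda_{n,2}$. Since $(n-1)\lambda_{n,2}\le2g_n/n$,
$$-2\varepsilon_n\le\frac h{m_n}-1\le2e\,\varepsilon_n,\qquad\frac{\kappa(n)}{m_n}\ge1-3\varepsilon_n.\tag{10}$$
Exponential laws with rates $x\le y$ are at total variation distance at most $1-x/y$. For $\varepsilon_n\le1/8$ we obtain
$$d_{TV}(m_nT^n,\mathbf e)\le\frac{\varepsilon_n}{1-3\varepsilon_n}+2e\,\varepsilon_n\le8\varepsilon_n.$$
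For $\varepsilon_n>1/8$ the claim is trivial. ∎

## 4. The block-counting process

In Sections 4 and 5 the assumptions of Theorem 2 are in force, and $C$ denotes constants depending only on Λ. We measure a jump from $b$ to $b-j$ by its *size*
$$\ell_{b,j}=\sum_{m=b-j}^{b-1}\frac1m,\qquad\log\frac b{b-j}\le\ell_{b,j}\le2\log\frac b{b-j}.$$
Let $\nu_b=\sum_jq_{b,j}\ell_{b,j}^2\,\delta_{\ell_{b,j}}$.

**Lemma 4.** We always have $\sum_jq_{b,j}(\ell_{b,j}\wedge1)^2\le16$. Under (B), the following also hold.

(i) The measures $\nu_b$ have bounded mass. They converge weakly to the image $\nu$ of $\log^2(1-p)p^{-2}\Lambda(dp)$ under $p\mapsto-\log(1-p)$.

(ii) There is a bounded, nonincreasing, integrable function $D$ on $[0,\infty)$ such that, for all $b$ and $z\geq 0$,
$$\sum_jq_{b,j}\ell_{b,j}\mathbf 1\{\ell_{b,j}>1,\ \ell_{b,j}\ge z\}\le D(z).$$

(iii) $\sum_jq_{b,j}\ell_{b,j}=\kappa(b)+\beta_b$, where $0\le\beta_b\uparrow\beta$ and $\sum_b(\beta-\beta_b)/b\le\sigma^2/2$.

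*Proof.* Let $L_b=\ell_{b,K_b}$. By (1), $\int F\,d\nu_b=\mathbb E[R_bF(L_b)]$, where
$$R_b=\frac{b(b-1)L_b^2}{K_b(K_b+1)}\le4(1+L_b)^2.$$
The inequality uses $1-e^{-x}\ge x/(1+x)$ with $x=\log(b/(b-K_b))$. This proves the first claim.

Assume (B). Given $P$, the variable $b-K_b-1$ is binomial with parameters $b-2$ and $1-P$. Hence
$$\mathbb E\Big[\frac b{b-K_b}\,\Big|\,P\Big]\le\frac{b}{(b-1)(1-P)}\le\frac2{1-P}.$$
By Markov's inequality, $L_b$ is stochastically dominated by $L^*=2\log(2/(1-P))+2\mathbf e$, with $\mathbf e$ independent of $P$. This variable is square integrable, so the $R_b$ are uniformly integrable. Since $K_b/b\to P\in(0,1)$ in probability, (i) follows. For (ii), take $D(z)=16\,\mathbb E[L^*;L^*\ge z]$.

For (iii), let $H_m$ be the harmonic numbers, and let $U$ be binomial with parameters $b$ and $1-p$. Then
$$\sum_jq_{b,j}\ell_{b,j}=\int\mathbb E\big[H_b-H_U-b^{-1}\mathbf 1\{U<b\}\big]\frac{\Lambda(dp)}{p^2}.$$
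From $H_m=\int_0^1\frac{1-x^m}{1-x}dx$ we get $\mathbb E[H_b-H_U]=\sum_{m=1}^bp^m/m$. This gives the identity, with $\beta_b=\sum_{m=2}^b\mathbb E[P^{m-2}]/m$. Finally, the power series of $\log^2(1-p)$ shows that
$$\sum_{b\ge1}\frac{\beta-\beta_b}b=\sum_{m\ge2}\frac{H_{m-1}}m\,\mathbb E[P^{m-2}]=\frac{\sigma^2}2.\qquad∎$$

Let $n=X_0>X_1>\cdots$ be the jump chain. Put $\Delta_i=X_i-X_{i+1}$, $\ell_i=\ell_{X_i,\Delta_i}$ and $J(y)=\min\{i:X_i\le y\}$. We repeatedly use the compensation formula
$$\mathbb E\sum_{i<J(r)}F(X_i,\Delta_i)=\mathbb E\int_0^{\tau(r)}\sum_jq_{N_t,j}F(N_t,j)\,dt.$$

**Lemma 5.** For integers $2\le r\le n$ and nonincreasing $\varphi\ge0$,
$$\mathbb E\int_0^{\tau(r)}\varphi(N_t)\mu(N_t)\,dt\le r\varphi(r)+\sum_{m=r+1}^n\varphi(m).$$

*Proof.* The left side equals $\mathbb E\sum_{i<J(r)}\varphi(X_i)\Delta_i$. Also $\varphi(X_i)\Delta_i\le\sum_{X_{i+1}<m\le X_i}\varphi(m\vee r)$. ∎

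For an integer $1\le m<n$, let $i(m)$ be the index of the jump that *crosses* $m$, meaning $X_{i+1}\le m<X_i$. Let $O_m=\ell_{i(m)}$ be its size.

Given a level $r$, define an event $\mathcal G$ as follows. When working under (A), it is the event that $\ell_i\le1$ for all $i<J(r)$. When working under (B), it is the whole space.

**Lemma 6.** For integers $2\le r\le m<n$,
$$\mathbb E[O_m;\mathcal G]\le C\kappa(m)^{-1/2}.$$
As $r\to\infty$, uniformly in $n>r$, we have $\mathbb P(\mathcal G)\to1$ and $X_{J(r)}/r\to1$ in probability.

*Proof.* A jump from $b$ that crosses $m$ has size at least $\log(b/m)$. So if its size is at most 1, it starts in $(m,em]$. By Lemma 5, the expected time spent in that interval is at most $e/\kappa(m)$. For $\eta>0$, Lemma 4 therefore gives
$$\mathbb E[O_m;O_m\le1]\le\eta+\frac{16}\eta\cdot\frac e{\kappa(m)}.$$
Take $\eta=\kappa(m)^{-1/2}$. This proves the bound under (A). Under (B), Lemmas 4(ii) and 5 also give
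$$\mathbb E[O_m;O_m>1]\le\mathbb E\int_0^{\tau(m)}D\Big(\log\frac{N_t}m\Big)dt\le\frac1{\kappa(m)}\Big(D(0)+\int_0^\infty D(z)\,dz\Big).$$

Under (A), Lemma 5 gives
$$\mathbb E\tau(r)\le\frac1{\kappa(r)}+\sum_{m>r}\frac1{\mu(m)}\to0,\tag{11}$$
and $\mathbb P(\mathcal G^c)\le16\,\mathbb E\tau(r)$. The last claim follows in both cases from $0\le\log(r/X_{J(r)})\le O_r$. ∎

**Lemma 7.** If $r=r(n)\to\infty$ with $r<n$, then
$$\sum_{i<J(r)}\frac1{X_i}=\log\frac{\kappa(n)}{\kappa(r)}+o_P(1).$$

*Proof.* By (5) we may take $r$ to be an integer. Write $J=J(r)$ and $\gamma(b)=g_b/(b\mu(b))$. By Section 2, $\gamma$ is nonincreasing, $\gamma(b)\le1/b$, and $\gamma(b)/\gamma(m)\ge(m/b)^4$ for $2\le m\le b$.

By (2), $1-\kappa(b-1)/\kappa(b)=\gamma(b)\,b/(b-1)$. Hence
$$\sum_{b=r+1}^n\gamma(b)=\log\frac{\kappa(n)}{\kappa(r)}+O(1/r),\qquad\sum_{b>r}\frac{\gamma(b)}{\kappa(b)^a}\le\frac{1}{a\,\kappa(r)^{a}}\quad(a>0).\tag{12}$$

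The terms $\gamma(X_i)\Delta_i-1/X_i$ are martingale differences. By (1), Lemma 5 and (12), their sum over $i<J$ has second moment at most
$$\mathbb E\int_0^{\tau(r)}\gamma(N_t)^2N_t^2\,dt\le\mathbb E\int_0^{\tau(r)}\frac{\gamma(N_t)}{\kappa(N_t)}\mu(N_t)\,dt\le\frac2{\kappa(r)}\to0.$$

It remains to estimate
$$\sum_{i<J}\gamma(X_i)\Delta_i=\sum_{m=X_J}^{n-1}\gamma(X_{i(m)}).$$
The terms with $m<r$ contribute at most $1-X_J/r=o_P(1)$. For $m\ge r$,
$$0\le\gamma(m+1)-\gamma(X_{i(m)})\le4\gamma(m+1)\,O_m.$$
By Lemma 6, (5) and (12), the sum of these errors has expectation at most $C\kappa(r)^{-1/2}$ on $\mathcal G$. The first formula in (12) completes the proof. ∎

**Lemma 8.** Under (A), if $r=r(n)\to\infty$ with $r<n$, then
$$\tau(r)=\int_r^n\frac{dx}{\mu(x)}+o_P\Big(\frac1{\kappa(r)}\Big).$$

*Proof.* Again take $r$ to be an integer. The difference $\sum_{i<J}\Delta_i/\mu(X_i)-\tau(r)$ is a stopped martingale. By (1), its second moment is at most $\kappa(r)^{-2}\,\mathbb E\tau(r)$.

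On $\mathcal G$, for large $r$ and $i<J$, (5) gives
$$0\le\int_{X_{i+1}}^{X_i}\frac{dx}{\mu(x)}-\frac{\Delta_i}{\mu(X_i)}\le\frac{C(\ell_i\wedge1)^2}{\kappa(r)}.$$
The sum of the right sides has mean at most $C\,\mathbb E\tau(r)/\kappa(r)$. Finally, $\int_{X_J}^rdx/\mu(x)=o_P(1/\kappa(r))$ by Lemma 6. Now apply (11). ∎

Under (B), let $\theta(y)=\int_{y\wedge n}^n dx/(xf(x))$. Up to the absorption time, define
$$M_t=\int_0^t\frac{\kappa(N_s)+\beta_{N_s}}{f(N_s)}\,ds-\sum_{\text{jumps }i\text{ by time }t}\frac{\ell_i}{f(X_i)}.$$
This is a martingale by Lemma 4(iii).

**Lemma 9.** Assume (B). For real $2\le r\le y$, with $\delta=\theta(r)-\theta(y)$,
$$\mathbb E\big|\tau(r)-\theta(r)-M_{\tau(r)}\big|\le C\kappa(r)^{-3/2},\tag{13}$$
$$\mathbb E\big|\tau(r)-\tau(y)-\delta\big|\le C\kappa(r)^{-3/2}+C\kappa(r)^{-1}\sqrt\delta.\tag{14}$$

*Proof.* Note that $1/\mu(r)\le\kappa(r)^{-2}\le C\kappa(r)^{-3/2}$. So in (13) we may assume that $r<n$ is an integer, and replace $\theta(r)$ by $\sum_{m=r}^{n-1}1/(mf(m))$. By definition,
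$$\tau(r)-M_{\tau(r)}=\int_0^{\tau(r)}\frac{\beta-\beta_{N_t}}{f(N_t)}\,dt+\sum_{m=X_J}^{n-1}\frac1{m\,f(X_{i(m)})}.$$
The integral has mean at most $C\kappa(r)^{-2}$, by Lemmas 4(iii) and 5. The terms with $m<r$ sum to at most $O_r/f(r)$.

For the remaining terms, expand $1/f(m)-1/f(X_{i(m)})$ as a telescoping sum over $m\le b<X_{i(m)}$. Each such $b$ is crossed by the same jump as $m$. Exchanging the two sums gives
$$0\le\sum_{m=r}^{n-1}\frac1m\Big(\frac1{f(m)}-\frac1{f(X_{i(m)})}\Big)\le\sum_{b=r}^{n-1}O_b\Big(\frac1{f(b)}-\frac1{f(b+1)}\Big).$$
Lemma 6 now yields (13).

By Lemma 4(i), and by (13) at both levels,
$$\mathbb E\big(M_{\tau(r)}-M_{\tau(y)}\big)^2\le\frac{C\,\mathbb E[\tau(r)-\tau(y)]}{\kappa(r)^2}\le\frac{C(\delta+\kappa(r)^{-3/2})}{\kappa(r)^2}.$$
Together with (13), this proves (14). ∎

## 5. The longest branches

Since $\kappa(n)\to\infty$, we have $s_n\to\infty$ and $a_n\to\infty$. By (5), $s_n/n\to0$. For fixed $z$ and large $n$, (5) also shows that $r_n(z)/s_n$ lies between $z$ and $z^{1/3}$.

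### Proof of Theorem 2(a)

Let $B_l$ be the number of blocks just before leaf $l$ first merges, so that $T^n_l=\tau(B_l-1)$. Put $Y_l=\mu(B_l)/\kappa(n)$, and let $Y_{n,1}\le Y_{n,2}\le\cdots$ be the ordered values. Then
$$T^n_{(l)}=\tau\big(r_n(Y_{n,l})-1\big).\tag{15}$$
Also $Y_l\le z$ if and only if leaf $l$ takes part in none of the first $J(r_n(z))$ mergers.

Fix $0<z_1\le\dots\le z_k$ and let $J_l=J(r_n(z_l))$. Given $N$, the $X_{i+1}-1$ blocks untouched by jump $i$ form a uniformly chosen subset of the $X_i$ blocks present. So on the event $X_{J_1}>k$, whose probability tends to 1,
$$\mathbb P(Y_l\le z_l\text{ for all }l\le k\mid N)=\prod_{l=1}^k\prod_{i<J_l}\frac{X_{i+1}-l}{X_i-l+1}=\prod_{l=1}^k\Bigg[\frac{X_{J_l}-l}{n-l}\prod_{i<J_l}\Big(1-\frac1{X_i-l+1}\Big)\Bigg].$$
For $i<J_l$, the $X_i$ are distinct integers larger than $r_n(z_l)$. Hence the last inner product equals $\exp(-\sum_{i<J_l}1/X_i+o(1))$. By Lemmas 6 and 7, the $l$-th bracket equals
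$$(1+o_P(1))\,\frac{r_n(z_l)}n\cdot\frac{\kappa(r_n(z_l))}{\kappa(n)}=(1+o_P(1))\,\frac{z_l}n.$$

This holds for every $k$. By exchangeability, the conditional factorial moment measures of $\sum_l\delta_{Y_l}$ converge in probability, on boxes, to Lebesgue measure.

Realise all the $n$-coalescents on one probability space. Every subsequence has a further subsequence along which this convergence is almost sure, for all orders and all rational boxes. Along it, the method of moments shows that the counts in disjoint rational intervals converge conditionally to independent Poisson variables. This proves the claim about the conditional law of $(Y_{n,l})$.

Next, for fixed $x>0$,
$$a_n\Big(\tau(xs_n)-\tau(s_n)-\int_{xs_n}^{s_n}\frac{dy}{\mu(y)}\Big)\to0\quad\text{in probability}.\tag{16}$$
Under (A) this follows from Lemma 8. Under (B) it follows from (14): here $\delta=O(1/a_n)$, and replacing $f$ by $\kappa$ changes $\delta$ by $O(a_n^{-2})$.

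The map $x\mapsto\tau(xs_n)$ is monotone. By (5), the functions $x\mapsto a_n\int_{xs_n}^{s_n}dy/\mu(y)$ are uniformly Lipschitz on compact subsets of $(0,\infty)$. So (16) holds uniformly on such sets. Since the $Y_{n,l}$ are tight in $(0,\infty)$, (15) gives the stated expansion. ∎

### Proof of Theorem 2(b)

The first claim is Lemma 8. By part (a), it gives $a_n(T^n_{(l)}-t_n)=Q_n(Y_{n,l})+o_P(1)$. By definition,
$$n\,w_n\big(t_n+Q_n(z)/a_n\big)=z,\qquad-Q_n'(z)=\frac{a_n}{z\,\mu'(r_n(z))}.$$
By (5), $-Q_n'$ is bounded away from 0 on compact subsets of $(0,\infty)$, uniformly for large $n$. Hence $nw_n(T^n_{(l)})=Y_{n,l}+o_P(1)$.

Under (A) we have $t_n\to0$, so $T^n_{(1)}\to0$ in probability. Theorem 1(a) then lets us replace $w_n$ by $u_n$. ∎

### Proof of Theorem 2(c)

Write $\tau=\tau(s_n)$. By (13), it suffices to treat $M_\tau/d_n$. Fix $\vartheta\in\mathbb R$ and put
$$\xi=\vartheta/d_n,\qquad G(x)=\psi\big(\xi/f(x)\big),\qquad\bar G(x)=\xi^2/f(x)^2.$$
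Both functions vanish at infinity. Since $|\psi'(\zeta)|\le\sigma^2|\zeta|$, we have $|G'|\le-\frac{\sigma^2}2\bar G'$. By the choice of $d_n$,
$$\bar G(s_n)\le\vartheta^2,\qquad\int_{s_n}^n\bar G(x)\frac{dx}{xf(x)}\le\frac{\vartheta^2}{\sigma^2}.\tag{17}$$

Let $\delta(y)=\theta(s_n)-\theta(y)$. Fubini's theorem gives
$$\int_0^\tau G(N_t)\,dt-\int_{s_n}^nG(x)\frac{dx}{xf(x)}=-\int_{s_n}^\infty G'(y)\big(\tau-\tau(y)-\delta(y)\big)\,dy.\tag{18}$$
By (14) and (17), the mean modulus of the right side is at most
$$\frac C{a_n}\int_{s_n}^\infty\big(-\bar G'(y)\big)(1+\delta(y))\,dy=\frac C{a_n}\Big(\bar G(s_n)+\int_{s_n}^n\bar G(x)\frac{dx}{xf(x)}\Big)\to0.$$
The same holds with $\bar G$ in place of $G$. In particular, $\int_0^\tau\bar G(N_t)\,dt<1+\vartheta^2/\sigma^2$ with probability tending to 1.

Let $\chi(x)=(e^{-\mathrm ix}-1+\mathrm ix)/x^2$, a bounded Lipschitz function. Put $\psi_b(\zeta)=\zeta^2\int\chi(\zeta\ell)\,\nu_b(d\ell)$. The function $\psi$ is given by the same formula with $\nu$ in place of $\nu_b$. Lemma 4(i) therefore yields $|\psi_b(\zeta)|\le C\zeta^2$ and
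$$\sup_{0<|\zeta|\le|\vartheta|}\frac{|\psi_b(\zeta)-\psi(\zeta)|}{\zeta^2}\to0\qquad(b\to\infty).$$
Set $I_t=\int_0^t\psi_{N_s}(\xi/f(N_s))\,ds$. Before time $\tau$ we have $N_s>s_n$ and $|\xi|/f(N_s)\le|\vartheta|$. So the last display and (18) show that
$$I_\tau=\log\mathbb Ee^{\mathrm i\xi Z_n}+o_P(1).$$
The deterministic term on the right is bounded in $n$, by (17).

The process $\exp(\mathrm i\xi M_t-I_t)$ is a local martingale. Stop it at $\tau$, or earlier if $\int_0^t\bar G(N_s)\,ds$ reaches $1+\vartheta^2/\sigma^2$. The stopped process is bounded uniformly in $n$ and has mean 1. With probability tending to 1 it is stopped at $\tau$. Bounded convergence gives
$$\mathbb Ee^{\mathrm i\vartheta M_\tau/d_n}-\mathbb Ee^{\mathrm i\vartheta Z_n/d_n}\to0.$$
The variables $Z_n/d_n$ are centred with variance at most 1, hence tight. Lévy's continuity theorem, applied along subsequences, finishes the proof. ∎

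### Proof of Corollary 3

By (10), $g_n/\mu(n)\to0$. Then (2) gives $\log(\kappa(b)/\kappa(b-1))=o(1/b)$, so $\kappa$ is slowly varying. Hence $r_n(z)/s_n\to z$ and $Q_n(z)\to-\log z$, locally uniformly. By Theorem 2(a), it remains to find the limit of $\tau(s_n)$.

By (2) and the concavity of $\kappa$, we have $x\kappa'(x)\to c$. Substitute $z=a_n/f(x)$ for $x\in[s_n,n]$. Then
$$\frac{dx}{xf(x)}=-\frac1{x\kappa'(x)}\frac{dz}z.$$
The endpoints satisfy $a_n/f(s_n)\to1$ and $a_n/f(n)\le1/s_n\to0$. Consequently
$$a_n^2\sigma_n^2\to\frac{\sigma^2}{2c}\in[0,\infty].$$

If $c>0$, the same substitution gives
$$\log\mathbb Ee^{\mathrm i\vartheta a_nZ_n}\to\frac1c\int_0^1\psi(\vartheta z)\frac{dz}z,\qquad a_n(t_n-\hat t_n)=\int_{s_n}^n\frac{\beta a_n}{\kappa(x)}\frac{dx}{xf(x)}\to\frac\beta c,$$
where $1/\infty=0$. In this case $a_nd_n$ has a finite positive limit. Since $\psi(\zeta)-\mathrm i\beta\zeta=\mu(\mathrm i\zeta)$, Theorem 2(c) yields (i) and (ii).

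If $c=0$, then $a_n\sigma_n\to\infty$ and $d_n\sim\sigma_n$. The argument $\vartheta/(\sigma_nf(x))$ tends to 0 uniformly in $x\ge s_n$, and $\psi(\zeta)\sim-\sigma^2\zeta^2/2$ as $\zeta\to0$. Thus $Z_n/\sigma_n\Rightarrow\mathcal N$, and Theorem 2(c) yields (iii). ∎

## 6. Yuan's conjecture

Yuan [Y, Remark 1.1] conjectured that if $\varepsilon_n$ has a positive limit, then $m_nT^n$ converges to an explicit Pareto law. This fails without further regularity.

**Proposition 10.** There is a dust-free Λ such that $\varepsilon_n$ converges to a positive finite limit, but no rescaling $\gamma_nT^n$ converges to a law other than $\delta_0$.

*Proof.* Let $R(z)=z\,\Gamma(1-z)/(1+z)$, where Γ is Euler's gamma function. We first find $\rho\in(0,\frac12)$ and $s>0$ with $R(\rho+\mathrm is)=R(\rho)$.

We have $R(0)=0$, and $R'\ge4/9$ on $[0,\frac12]$. For $s>0$, $R(\rho+\mathrm is)$ does not vanish. By Stirling's formula, it and its derivative tend to 0 as $s\to\infty$, uniformly in $\rho\in[0,\frac12]$. So for large $s$, the equation $|R(\rho+\mathrm is)|=R(\rho)$ has a unique root $\rho(s)\in(0,\frac12)$, which is continuous in $s$. Again by Stirling's formula, a continuous argument of $R(\rho(s)+\mathrm is)$ equals $-s\log s+O(s)$. It therefore passes through a multiple of $2\pi$, which gives the required pair.

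Put $z=\rho+\mathrm is$ and
$$\Lambda(dp)=c_0\,p^{-\rho}\big(1+\tfrac12\cos(s\log p)\big)\,dp,$$
where $c_0$ is the normalising constant. Substitute $p=y/n$ in the integrals defining $m_n$ and $\mu(n)$, and in $g_n=\int(1-(1-p)^n-np(1-p)^{n-1})p^{-2}\Lambda(dp)$. Dominated convergence gives
$$\frac{m_n}{c_0n^\rho}=\operatorname{Re}\Big(\frac1\rho+\frac{n^{\mathrm is}}{2z}\Big)+o(1),\qquad\frac{g_n}{c_0n^{1+\rho}}=\operatorname{Re}\Big(\frac{R(\rho)}\rho+\frac{R(z)n^{\mathrm is}}{2z}\Big)+o(1),$$
$$\frac{\mu(n)}{c_0n^{1+\rho}}=\operatorname{Re}\Big(\frac{R(\rho)}{\rho^2}+\frac{R(z)n^{\mathrm is}}{2z^2}\Big)+o(1).$$
Since $R(z)=R(\rho)$, we get $\varepsilon_n\to R(\rho)>0$. On the other hand, $\mu(n)/n^{1+\rho}$ is asymptotic to a positive, nonconstant, periodic function of $\log n$. So the coalescent is dust-free and $\mu$ is not regularly varying. The claim follows from [DK1, Theorem 1.3], stated as result 2 in the introduction. ∎
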